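\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\pty}{par}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
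\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Tight hardness bounds for optimal transport\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brenier maps and their entropic analogues obey stability bounds with constants polynomial in the dimension $d$. We show that they are nevertheless hard to compute, even to constant accuracy per coordinate, under each of the two standard conditions that make sampling easy. First, consider images of a nearly Gaussian product measure under linear maps of condition number $\kappa$. These measures are smooth and satisfy dimension-free log-Sobolev inequalities. Approximating their $2$-Wasserstein distance within a factor $\kappa$ is trivial, and we prove that a factor $c\kappa$ is NP-hard. Second, a nearly optimal map from the standard Gaussian requires $2^{\Omega(d)}$ calls to a diffusion model of the target, even one that is exponentially accurate at every point and every noise level. Under cryptographic assumptions, we also obtain exponential lower bounds on circuit size, and hardness for discrete Gaussian targets.
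\end{abstract}

\section{Introduction}

Let $\rho$ and $\mu$ be probability measures on $\R^d$ with finite second moments. Their $2$-Wasserstein distance is defined by
\begin{equation}\label{eq:w2}
W_2^2(\rho,\mu)\coloneqq\min\bigl\{\E\|X-Y\|^2:\ X\sim\rho,\ Y\sim\mu\bigr\}.
\end{equation}
When $\rho$ has a density, the minimum is attained by $Y=T_0(X)$, where the \emph{Brenier map} $T_0$ is the gradient of a convex function \citep{Bre91}. Computations often target the \emph{entropic Brenier map} $T_\eps$ instead, a smooth approximation indexed by a parameter $\eps>0$.

The conditioning of these maps is now well understood. For measures in a ball of radius $R$, \citet{DNP24} proved that $\mu\mapsto T_\eps$ is $(1+2R^2/\eps)$-Lipschitz from $W_2$ to $L^2(\rho)$. For uniform sources on convex bodies and bounded targets, the sharp H\"older exponent of $\mu\mapsto T_0$ is $1/3$ \citep{OAI26}, and \citet{WW26} obtain this exponent with constant $17d^{2/3}R^{2/3}$ for every isotropic log-concave source. None of these constants is exponential in $d$. Yet methods that discretize or sample the marginals and then solve \eqref{eq:w2} need exponentially many points. This raises a basic question.
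\begin{quote}
\emph{If $\rho$ and $\mu$ are known, regular and easy to sample, can a nearly optimal transport map between them be evaluated in time polynomial in $d$?}
\end{quote}
A general form of this question is posed by \citet{BEMN25}, who show how to match the cost of the Knothe--Rosenblatt map efficiently.

The theory of sampling suggests two meanings for ``regular''. Langevin algorithms run in polynomial time when the log-density is smooth and a log-Sobolev inequality holds \citep{VW19}. Diffusion models run in polynomial time, with no isoperimetric assumption, when the scores of the noised target are available \citep{Chen23,Benton24}. The map produced by a diffusion model was even conjectured to be the Brenier map \citep{Khr23}. That conjecture is false \citep{LS22}, but its failure leaves room for an efficient correction.

Earlier hardness results do not answer the question. \citet{TSK23} and \citet{TSKN23} proved that computing $W_2$ is \#P-hard. Their targets have two atoms, and the difficulty lies in reaching exponentially small error. The lower bounds of \citet{NR22} and \citet{DNP22} concern an unknown target, and the difficulty lies in learning it from data. In this paper we show that the answer is negative under both meanings of regularity.

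\subsection*{Contributions}

Our first result concerns a small perturbation of the Gaussian case, where $W_2$ has a closed form. Let $Z\in\R^d$ have independent coordinates with law
\begin{equation}\label{eq:nu}
\nu(\mathrm dz)\coloneqq\bigl(1+\eta\sin(2\pi Lz)\bigr)\,\frac{e^{-z^2/2}}{\sqrt{2\pi}}\dd z ,
\end{equation}
where $\eta>0$ is arbitrarily small and $L$ does not depend on $d$. Given a matrix $B$ with $\kappa^{-1}I\preceq B\preceq I$, we ask for the distance between the laws of $BZ$ and $-BZ$. Ignoring $B$ altogether approximates it within a factor $\kappa$. We prove that, for a suitable constant $L$,
\[
\text{approximating } W_2\bigl(\law(BZ),\law(-BZ)\bigr)\text{ within a factor } c\eta\kappa \text{ is NP-hard};
\]
see Theorem~\ref{thm:np}. As a consequence, evaluating $T_0$, or $T_\eps$ for a small constant $\eps$, is hard even on average over the input and with constant error per coordinate (Corollary~\ref{cor:maps}).

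We then fix the source to be the standard Gaussian and give the algorithm an essentially exact diffusion model of the target. Theorem~\ref{thm:query} shows, unconditionally, that a nearly optimal map or an estimate of $W_2$ requires
\[
2^{\Omega(d)}\ \text{score evaluations},
\]
which is optimal up to the constant in the exponent. Two conditional results go beyond this black-box model. Given exponentially hard one-way functions that are nearly injective, some targets have score circuits of polynomial size while all nearly optimal maps need circuits of size $2^{\Omega(d)}$ (Theorem~\ref{thm:circuit}). Under the learning-with-errors assumption, the problem is hard at inverse polynomial accuracy even for wide discrete Gaussians on $\Z^d$ (Theorem~\ref{thm:lattice}).

None of our hard instances has two log-concave marginals, and we do not settle that case.

\section{Background}

We write $\gamma$ for the standard Gaussian on $\R^d$ and $M_2(\mu)\coloneqq\int\|y\|^2\dd\mu(y)$.

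\subsection{Nearly optimal maps and entropic regularization}

Our measures have second moments of order $d$, so errors are measured on the scale $\sqrt d$. The lower bounds apply to a weak notion of solution.

\begin{definition}
A possibly randomized map $S:\R^d\to\R^d$ is \emph{$\delta$-optimal} from $\rho$ to $\mu$ if, for $X\sim\rho$,
\[
W_2\bigl(\law(S(X)),\mu\bigr)\le\delta\sqrt d
\qquad\text{and}\qquad
\bigl(\E\|S(X)-X\|^2\bigr)^{1/2}\le W_2(\rho,\mu)+\delta\sqrt d .
\]
\end{definition}

By the gluing lemma, a $\delta$-optimal map comes with a random variable $Y\sim\mu$ such that
\begin{equation}\label{eq:glue}
\E\|S(X)-Y\|^2\le\delta^2d,
\qquad
\bigl(\E\|X-Y\|^2\bigr)^{1/2}\le W_2(\rho,\mu)+2\delta\sqrt d .
\end{equation}

The entropic transport cost is
\[
W_{2,\eps}^2(\rho,\mu)\coloneqq\min_\pi\ \E_\pi\|X-Y\|^2+2\eps\KL(\pi\|\rho\otimes\mu),
\]
where $\pi$ ranges over couplings. Its minimizer $\pi_\eps$ defines $T_\eps(x)\coloneqq\E_{\pi_\eps}[Y|X=x]$. When $\rho$ has full support, $T_\eps$ is smooth and
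\begin{equation}\label{eq:hess}
\eps\nabla T_\eps(x)=\Cov_{\pi_\eps}(Y|X=x);
\end{equation}
see \citet[Section 2.2]{DNP24}. The next lemma transfers our lower bounds to these objects. Estimates of this type for the cost are well known \citep{Gen19}.

\begin{lemma}\label{lem:entropic}
Let $K\ge1$, and let $\rho$ have a positive $C^1$ density. Suppose that $M_2(\rho)$, $M_2(\mu)$ and $\int\|\nabla\log\rho\|^2\dd\rho$ are at most $Kd$. Put $\delta_\eps\coloneqq2\sqrt{K\eps}+\sqrt{\eps\log(1+K/\eps)}$. Then $0\le W_{2,\eps}-W_2\le\delta_\eps\sqrt d$, and $T_\eps$ is $\delta_\eps$-optimal.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be optimal for \eqref{eq:w2}, and let $\tilde X$ be $X$ plus independent $N(0,\eps I)$ noise. Draw $\hat X$ afresh from the conditional law of $X$ given $\tilde X$. Then $(\hat X,Y)$ is a coupling of $\rho$ and $\mu$, and $\E\|X-\hat X\|^2\le4\eps d$. By data processing, the mutual information of $\hat X$ and $Y$ is at most that of $X$ and $\tilde X$, which is at most $\frac d2\log(1+K/\eps)$. This proves the bound on $W_{2,\eps}$.

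By Jensen's inequality, $\|T_\eps-\mathrm{id}\|_{L^2(\rho)}\le W_{2,\eps}$. Finally, \eqref{eq:hess} and integration by parts against a sequence of cutoffs give
\[
\E_{\pi_\eps}\|Y-T_\eps(X)\|^2=\eps\int\operatorname{div}T_\eps\dd\rho
\le\eps\|T_\eps\|_{L^2(\rho)}\|\nabla\log\rho\|_{L^2(\rho)}\le\eps Kd.\qedhere
\]
\end{proof}

In particular, if $\delta_\eps\le\delta/2$, then every map within $\delta\sqrt d/2$ of $T_\eps$ in $L^2(\rho)$ is $\delta$-optimal. The same holds for $T_0$.

\subsection{Diffusion models and the model of computation}

Let $p_t$ be the density of $U=Y+\sqrt t\,X$, where $Y\sim\mu$ and $X\sim\gamma$ are independent. A diffusion model approximates the \emph{scores}
\begin{equation}\label{eq:tweedie}
\nabla\log p_t(u)=\bigl(\E[Y|U=u]-u\bigr)/t .
\end{equation}
Inverse polynomial accuracy in $L^2(p_t)$ suffices for approximate sampling in polynomial time \citep{Chen23,Benton24}.

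Algorithms access real inputs through their binary digits. Circuits are Boolean, may use random bits, and read and write numbers in fixed-point notation. They can simulate neural networks run in finite precision. When a polynomial-time reduction samples from an explicit one-dimensional law, we ignore the exponentially small total variation error in the digits that are read.

\subsubsection*{Related work}

\paragraph{Complexity of transport.} Wasserstein barycenters of many discrete measures are NP-hard to compute \citep{ABA22}, whereas transport between two explicitly listed point clouds is a linear program of polynomial size. \citet{Bal26} compares the statistical difficulty of finding an optimal map with that of finding any transport map. Our results make the corresponding computational comparison.

\paragraph{Techniques.} Theorem~\ref{thm:np} rests on the theorem of \citet{Has01}, and encodes constraints by distance to a periodic set in the spirit of \citet{ABSS97}. The closest work to Theorems~\ref{thm:query} and~\ref{thm:circuit} is that of \citet{GJPPX24}, who show that diffusion models do not permit efficient posterior sampling. We borrow their idea of hiding the value of a function in the phase of a discretized Gaussian. To treat transport at constant accuracy, we add error-correcting codes and an encoding of the input that makes it cheap to move. Theorem~\ref{thm:lattice} uses the smoothing technique of \citet{MR07}.

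\subsection{A transport inequality for random shifts}

Fix $\eta\in(0,1/2]$ and $L\ge2$. For $\tau\in\{\pm1\}^d$, let $Q_\tau$ be the probability measure with density
\[
\prod_{l=1}^d\bigl(1+\eta\tau_l\sin(2\pi u_l)\bigr)
\]
with respect to $N(0,L^2I)$. We write $Q_+$ and $Q_-$ when $\tau$ is constant. These are the laws of $LZ$ and $-LZ$.

A shift by a half-integer vector changes the signs $\tau_l$, but it also displaces the Gaussian envelope. The following lemma shows that randomizing the shift nearly removes this second effect.

\begin{lemma}\label{lem:shift}
Let $V$ be a $d\times k$ matrix with entries in $\frac12\Z$, with $2\|V\|_\op^2\le L^2$, and set $\tau_l\coloneqq(-1)^{2(V\mathbf 1)_l}$. Let $U\sim Q_+$, and let $\xi$ be uniform on $\{\pm1\}^k$ and independent of $U$. Then
\[
W_2\bigl(\law(U+V\xi),Q_\tau\bigr)\le\sqrt{6d}\;\|V\|_\op^2/L .
\]
In particular, $W_2(Q_+,Q_-)\le1$ when $d=1$.
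\end{lemma}

\begin{proof}
Put $v=V\xi$. Since $v-V\mathbf 1\in\Z^d$, we have $\sin(2\pi(u_l-v_l))=\tau_l\sin(2\pi u_l)$ for every $\xi$. Hence the density of $U+v$ with respect to $Q_\tau$ is
\[
g(u)=\E_v\exp\bigl(\langle u,v\rangle/L^2-\|v\|^2/(2L^2)\bigr).
\]
Let $v'=V\xi'$ be an independent copy of $v$. Completing the square gives
\[
\int g^2\dd Q_\tau=\E\Bigl[e^{\langle v,v'\rangle/L^2}\int\prod_l\bigl(1+\eta\tau_l\sin(2\pi u_l)\bigr)\dd N(v+v',L^2I)(u)\Bigr].
\]
The inner integral equals $1$, because $v+v'\in\Z^d$ and the sine is odd. Let $M=V^\top V$, which has rank at most $d$. Applying $\cosh x\le e^{x^2/2}$ twice, we bound the remaining expectation by its value for standard Gaussian $\xi$ and $\xi'$. Thus
\[
\KL\bigl(\law(U+v)\,\|\,Q_\tau\bigr)\le\log\int g^2\dd Q_\tau\le-\tfrac12\log\det(I-M^2/L^4)\le d\,\|V\|_\op^4/L^4 .
\]
By bounded perturbation \citep{HS87} and tensorization, $Q_\tau$ satisfies a log-Sobolev inequality with constant $L^2\frac{1+\eta}{1-\eta}\le3L^2$. Therefore $W_2^2(\cdot,Q_\tau)\le6L^2\KL(\cdot\|Q_\tau)$ \citep{OV00}, which proves the first claim. For the second, take $V=1/2$ to obtain $W_2(Q_+,Q_-)\le\frac12+\frac{\sqrt6}{4L}\le1$.
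\end{proof}

\section{Main results}

Let $Z\sim\nu^{\otimes d}$, with $\nu$ as in \eqref{eq:nu}, and write $\rho_B\coloneqq\law(BZ)$ and $\mu_B\coloneqq\law(-BZ)$.

\begin{theorem}[Hardness near the Gaussian]\label{thm:np}
There is an absolute constant $c_0>0$ with the following property. For every rational $\eta\in(0,1/2]$ and every integer $\kappa\ge40/(c_0\eta)$, there is an integer $L=O(\kappa/\eta^2)$ such that the following problem is NP-hard. Given a symmetric rational $d\times d$ matrix with $\kappa^{-1}I\preceq B\preceq I$, distinguish between
\[
W_2(\rho_B,\mu_B)\le\frac4\kappa\cdot\frac{\sqrt d}L
\qquad\text{and}\qquad
W_2(\rho_B,\mu_B)\ge c_0\eta\cdot\frac{\sqrt d}L .
\]
In particular, approximating $W_2(\rho_B,\mu_B)$ within a factor $c_0\eta\kappa/5$ is NP-hard.
\end{theorem}

\begin{remark}[Regularity of the instances]\label{rmk:regular}
Both measures have explicit densities and can be sampled directly. By bounded perturbation, tensorization and $\|B\|_\op\le1$, they satisfy a log-Sobolev inequality with constant $\frac{1+\eta}{1-\eta}$. The same argument applies to their exponential tilts, so they are tilt-stable in the sense of \citet{DNP24}, with the same constant. The Hessians of their log-densities have operator norm $O(\kappa^2L^2)$. None of these bounds depends on $d$.
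\end{remark}

\begin{remark}[Tightness]
Let $w$ be the one-dimensional distance between $\nu$ and its reflection. Then $W_2(\law(Z),\law(-Z))=w\sqrt d$, and so
\[
\kappa^{-1}w\sqrt d\le W_2(\rho_B,\mu_B)\le w\sqrt d .
\]
For fixed $\eta$, the best approximation factor achievable in polynomial time is therefore of order $\kappa$, unless $\mathrm P=\mathrm{NP}$.
\end{remark}

\begin{corollary}[Brenier maps and entropic Brenier maps]\label{cor:maps}
In the setting of Theorem~\ref{thm:np}, there are $\delta,\eps_0>0$, independent of $d$, such that the following holds unless $\mathrm{NP}\subseteq\mathrm{BPP}$. No randomized polynomial-time algorithm, given $B$, evaluates a $\delta$-optimal map from $\rho_B$ to $\mu_B$. Moreover, for $0\le\eps\le\eps_0$, no such algorithm approximates the map $T_\eps$ in $L^2(\rho_B)$, or the number $W_{2,\eps}(\rho_B,\mu_B)$, within $\delta\sqrt d/2$.
\end{corollary}

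\subsection{Proof of Theorem~\ref{thm:np}}

We will choose $B$ so that motion is cheap along one subspace and expensive across it. Turning $Q_+$ into $Q_-$ requires reversing every sine. This can be done cheaply when the subspace nearly contains a vector with entries in $\frac12+\Z$, and we will arrange that it cannot be done cheaply otherwise. The argument has three steps, the first of which is standard.

\begin{prop}\label{prop:lin}
There are absolute constants $D\in\mathbb N$ and $\beta>0$ such that, for every $\zeta\in(0,\beta)$, the following problem is NP-hard. Given $m$ linear equations over $\F_2$, each with two or three variables and with each variable in at most $D$ equations, distinguish between:
\begin{description}
\item[(Yes)] some assignment violates at most $\zeta m$ equations;
\item[(No)] every assignment violates at least $\beta m$ equations.
\end{description}
\end{prop}

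\begin{proof}
\citet{Has01} proves this for equations in three variables, with $1/4$ in place of $\beta$ and no bound on occurrences. Following \citet{PY91}, replace each variable by one copy per occurrence. Impose equalities between the copies along a bounded-degree multigraph of edge expansion at least $1$. Resetting the copies of a variable to their majority value never increases the number of violated equations, so the minimum number of violations is unchanged. The number of equations grows by at most an absolute factor.
\end{proof}

We fix the parameters
\[
c_0\coloneqq\tfrac1{64}\sqrt{\beta/5},\qquad \zeta\coloneqq\kappa^{-2},\qquad r\coloneqq\lceil25/(c_0\eta)^2\rceil,\qquad L\coloneqq18\kappa Dr .
\]
Take a system as in Proposition~\ref{prop:lin}, with equations $\sum_{i\in e}x_i=b_e$. Introduce a real variable $s_i$ for each $x_i$ and a real variable $t_e$ for each equation. To the equation $e$ attach the five linear forms
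\begin{equation}\label{eq:forms}
t_e,\qquad t_e+2s_i\quad(i\in e),\qquad (1-b_e)\,t_e+\sum_{i\in e}s_i ,
\end{equation}
where one of the middle forms is listed twice if $e$ has two variables. Let $A$ be the integer matrix whose rows are these $5m$ forms, each repeated $r$ times, and let $d\coloneqq5mr$. The rows of $A$ have $\ell^1$ norm at most $4$ and its columns have $\ell^1$ norm at most $7Dr$, so $\|A\|_\op^2\le28Dr$.

Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the range of $A$, and set
\[
B\coloneqq\Pi+\kappa^{-1}(I-\Pi).
\]
This matrix is rational and computable in polynomial time. The measures $\rho_B$ and $\mu_B$ are the images of $Q_+$ and $Q_-$ under $B/L$.

\begin{prop}\label{prop:yes}
In case \textup{(Yes)}, $W_2(\rho_B,\mu_B)\le4\sqrt d/(\kappa L)$.
\end{prop}

\begin{proof}
Take an assignment $x_i\in\{0,1\}$ that violates at most $\zeta m$ equations. Let $a$ be the vector with coordinates $s_i=x_i/2$ and $t_e=1/2$. At $a$, every form in \eqref{eq:forms} takes a value in $\frac12+\Z$, except for the last form of each violated equation.

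Apply Lemma~\ref{lem:shift} with $V=A\operatorname{diag}(a)$, for which $\|V\|_\op^2\le7Dr$. Since $V\mathbf 1=Aa$, we have $\tau_l=-1$ for all but at most $\zeta d$ coordinates. The two claims of the lemma give
\[
W_2\bigl(\law(U+V\xi),Q_\tau\bigr)\le\frac{7\sqrt6\,Dr}{L}\sqrt d\le\frac{\sqrt d}\kappa,
\qquad
W_2(Q_\tau,Q_-)\le\sqrt{\zeta d}=\frac{\sqrt d}\kappa .
\]
Applying $B$ does not increase these distances. The shift $V\xi$ lies in the range of $A$ and has entries of size at most $2$, so $\|BV\xi\|\le2\sqrt d/\kappa$. Add the three bounds and divide by $L$.
\end{proof}

\begin{prop}\label{prop:no}
In case \textup{(No)}, every coupling $(X,Y)$ of $\rho_B$ and $\mu_B$ satisfies $\|X-Y\|\ge\frac54c_0\eta\sqrt d/L$ with probability at least $0.99$.
\end{prop}

\begin{proof}
Evaluate the $5m$ forms at an arbitrary real point $(s,t)$, and call the values $\theta_j$. Let $x_i$ be an integer nearest to $2s_i$. Suppose that all five forms of an equation $e$ are within $1/12$ of $\frac12+\Z$. Then $|s_i-x_i/2|\le1/12$ for $i\in e$. The last form then shows that $\frac12(1-b_e+\sum_{i\in e}x_i)$ is within $5/12$ of $\frac12+\Z$, so $x$ satisfies $e$ modulo $2$.

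Hence at least $\beta m$ of the $\theta_j$ are at distance more than $1/12$ from $\frac12+\Z$. For these, $|1+e^{2\pi\mathrm i\theta_j}|\ge2\sin(\pi/12)>1/2$. Writing $\|\cdot\|_*$ for the root mean square over the $5m$ forms, we conclude that
\begin{equation}\label{eq:far}
\|1+e^{2\pi\mathrm i\theta}\|_*\ge\tfrac12\sqrt{\beta/5}=32c_0
\qquad\text{for every }(s,t).
\end{equation}

For $u\in\R^d$, let $F_j(u)$ be the average of $e^{2\pi\mathrm iu_l}$ over the $r$ rows $l$ that repeat the form $j$. If $U\sim Q_+$, then
\[
\E e^{2\pi\mathrm iU_l}=e^{-2\pi^2L^2}+\tfrac{\mathrm i\eta}2\bigl(1-e^{-8\pi^2L^2}\bigr).
\]
By independence and $L\ge r$, it follows that $\E\|F(U)-\mathrm i\eta/2\|_*^2\le2/r\le(4c_0\eta)^2/200$. The conjugate statement holds under $Q_-$.

Now write $X=BU/L$ and $Y=BU'/L$, with $U\sim Q_+$ and $U'\sim Q_-$. By Markov's inequality, with probability at least $0.99$,
\begin{equation}\label{eq:typical}
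\|F(U)-\mathrm i\eta/2\|_*\le4c_0\eta
\qquad\text{and}\qquad
\|F(U')+\mathrm i\eta/2\|_*\le4c_0\eta .
\end{equation}
Decompose $U'-U=A(s,t)+g$ with $g=\Pi(U'-U)$, and let $\theta$ be the values of the forms at $(s,t)$. On the rows of form $j$ we have $U'_l=U_l+\theta_j+g_l$. On the event \eqref{eq:typical}, Jensen's inequality and \eqref{eq:far} therefore give
\[
\frac{2\pi\|g\|}{\sqrt d}\ge\|F(U')-e^{2\pi\mathrm i\theta}F(U)\|_*
\ge\frac\eta2\|1+e^{2\pi\mathrm i\theta}\|_*-8c_0\eta\ge8c_0\eta .
\]
Since $\|X-Y\|\ge\|g\|/L$ and $4/\pi>5/4$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np} and Corollary~\ref{cor:maps}]
The three propositions prove the theorem, as $\frac54\sqrt{0.99}>1$.

For the corollary, let $\Delta\coloneqq c_0\eta\sqrt d/L$ and $\delta\coloneqq c_0\eta/(20L)$. Given a $\delta$-optimal map $S$, draw one sample $X\sim\rho_B$ and test whether $\|S(X)-X\|<\Delta$. In case (Yes), $W_2\le\Delta/10$. Hence $\E\|S(X)-X\|^2\le(0.15\Delta)^2$, and the test accepts with probability at least $0.97$. In case (No), take $Y$ as in \eqref{eq:glue}. Then $\|S(X)-Y\|\le\Delta/4$ with probability at least $0.96$. By Proposition~\ref{prop:no}, the test rejects with probability at least $0.95$.

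The statements about $T_\eps$ and $W_{2,\eps}$ follow from Lemma~\ref{lem:entropic}, which applies with $K=O(\kappa^2L^2)$ by Remark~\ref{rmk:regular}.
\end{proof}

\begin{remark}
The dimension $d$ is linear in the number of equations. \citet{MoR10} obtain H\aa stad's theorem with a reduction from 3SAT of almost linear size. Under the randomized exponential time hypothesis, the problems above therefore admit no algorithm running in time $2^{d^{1-a}}$, for any $a>0$.
\end{remark}

\section{Transport from the Gaussian: a separation from diffusion models}

The source is now $\gamma$. By Lemma~\ref{lem:entropic}, the lower bounds of the next two theorems apply to approximations of $T_0$, and of $T_\eps$ for all $\eps$ below a constant.

A \emph{score oracle} for $\mu$ answers any query $(t,u)\in(0,\infty)\times\R^d$ with a vector within $2^{-d}$ of $\nabla\log p_t(u)$. It also returns independent samples from $\mu$ on request. Computation between calls is unrestricted.

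\begin{theorem}[Score queries]\label{thm:query}
There are absolute constants $\delta,K>0$ such that the following holds for every large multiple $d$ of $65$. Suppose that a randomized algorithm performs one of the following tasks for every $\mu$ with $M_2(\mu)\le Kd$ and every score oracle for $\mu$:
\begin{enumerate}
\item[(i)] it evaluates a $\delta$-optimal map from $\gamma$ to $\mu$;
\item[(ii)] it estimates $W_2(\gamma,\mu)$ within $\delta\sqrt d$, with probability at least $2/3$.
\end{enumerate}
Then it makes more than $2^{d/33}$ calls in the worst case. This remains true if the coordinates of $\mu$ are promised to be sub-Gaussian with an absolute constant.
\end{theorem}

Under this promise, $2^{O(d)}$ samples suffice for both tasks. Indeed, $\mu$ can be truncated to a ball of radius $O(\sqrt d)$ and learned on a net of mesh $\delta\sqrt d/10$, which has $2^{O(d)}$ points.

Theorem~\ref{thm:query} treats the diffusion model as a black box. The next result bounds the size of the final map, however it is found. It requires the following assumption.
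\begin{description}
\item[(OW)] There are $a>0$ and polynomial-time computable functions $f_n:\{0,1\}^n\to\{0,1\}^n$, each at most $2^{o(n)}$-to-one, with the following property for large $n$. No circuit of size $2^{an}$ finds a preimage of $f_n(w)$, for uniform $w$, with probability at least $2^{-an}$.
\end{description}
Any exponentially hard one-way permutation satisfies (OW). Scalar multiplication on elliptic curves gives a standard candidate.

\begin{theorem}[Circuit size]\label{thm:circuit}
Assume \textup{(OW)}. There are $c,\delta,K>0$ such that, for every $\ell\ge1$ and infinitely many $d$, some $\mu$ with $M_2(\mu)\le Kd$ has both of the following properties:
\begin{enumerate}
\item[(i)] there are functions $\hat s_t$, computable by circuits of polynomial size, such that $\|\hat s_t-\nabla\log p_t\|_{L^2(p_t)}^2\le d^{-\ell}$ for all $t>0$;
\item[(ii)] every circuit computing a $\delta$-optimal map from $\gamma$ to $\mu$ has size at least $2^{cd}$.
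\end{enumerate}
\end{theorem}

In (i), the size is polynomial in $d$ and in the number of input and output digits.

Our last result concerns a classical family of targets. The discrete Gaussian $D_\Sigma$ gives $y\in\Z^d$ mass proportional to $\exp(-\frac12\langle y,\Sigma^{-1}y\rangle)$. For a fixed integer $k\ge1$, consider the following gap version of the shortest vector problem.
\begin{description}
\item[(SVP$_k$)] Given a symmetric rational matrix with $d^{-k}I\preceq\Gamma\preceq d^kI$, decide whether the minimum of $\langle\xi,\Gamma\xi\rangle$ over $\xi\in\Z^d\setminus\{0\}$ is at least $d$ or at most $1/(100d)$.
\end{description}
For a suitable $k$, this is at least as hard as learning with errors with polynomial modulus; see Remark~\ref{rmk:lwe}.

\begin{theorem}[Discrete Gaussians]\label{thm:lattice}
For every $k$ there is $C$ such that the following holds for the class of rational matrices with $d^3I\preceq\Sigma\preceq d^CI$.
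\begin{enumerate}
\item[(i)] At every $(t,u)$, the score of $D_\Sigma$ can be computed to any accuracy $\tau\ge2^{-d}$ in randomized time polynomial in the input size, $1/t$ and $1/\tau$.
\item[(ii)] \textup{(SVP$_k$)} reduces in randomized polynomial time to estimating $W_2(\gamma,D_\Sigma)$ within $d^{-C}$, and to evaluating a $d^{-C}$-optimal map from $\gamma$ to $D_\Sigma$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:lattice} is proved in Appendix~\ref{app:lattice}. The other two theorems share one construction.

\subsection{The hard targets}

The target encodes a pair $(w,f(w))$. As the noise decreases, a diffusion model sees $w$ before it sees $f(w)$, so it only needs to evaluate $f$. For transport, changing $w$ is much cheaper than changing $f(w)$. An optimal map therefore selects $f(w)$ first, and must invert $f$.

Let $b\ge10$ divide $n$. Fix $G\in\F_2^{b\times2b}$ with no zero column, such that $G^\top\xi$ has more than $b/5$ nonzero entries for every $\xi\ne0$. A random matrix has the second property with positive probability, since $2^{-b}\sum_{j\le b/5}\binom{2b}j<1$, and replacing its zero columns preserves that property. Let $H\in\F_2^{n\times2n}$ be block diagonal with blocks $G$. Then $H$ has rank $n$, and its row space contains no unit vector.

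We also need an injection $\enc:\{0,1\}^n\to\{0,\dots,q-1\}^m$ such that each coordinate of $\enc(w)$ is uniform when $w$ is uniform. We use two choices.
\begin{description}
\item[Setting I.] $b=n$, $q=2^{32}$, $m=n/32$, and $\enc$ groups the bits of $w$ into words.
\item[Setting II.] $b\ge\log_2(4n)$, $q=2$, $m=2n$, and $\enc(w)=H^\top w$.
\end{description}
Set $d\coloneqq m+2n$, and write points of $\R^d$ as $y=(y',y'')\in\R^m\times\R^{2n}$.

Let $\lambda$ be the law on $\frac12+\Z$ with weights proportional to $e^{-y^2/200}$. The parity of $y\in\frac12+\Z$ is $\pty(y)\coloneqq y-\frac12\bmod2$, and it is applied to vectors coordinatewise. The reflection $y\mapsto-y$ preserves $\lambda$ and flips parity, so both parities have mass $1/2$.

Let $h\coloneqq400$, and let $J$ be an integer constant chosen below. For $f:\{0,1\}^n\to\{0,1\}^n$, define $\mu_f$ as the law of the following random vector $Y=(Y',Y'')$.
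\begin{itemize}
\item Draw $w\in\{0,1\}^n$ and $j\in\{0,\dots,J-1\}^m$ uniformly and independently, and set $Y'\coloneqq h(\enc(w)+qj)$.
\item Given $(w,j)$, draw $Y''$ from $\lambda^{\otimes2n}$ conditioned on $H\pty(Y'')=f(w)$.
\end{itemize}
For every $f$, each coordinate of $Y'$ is uniform on $h\{0,\dots,qJ-1\}$, and each coordinate of $Y''$ has law $\lambda$. In particular, the coordinates are sub-Gaussian and $M_2(\mu_f)=O(d)$. A sample costs one evaluation of $f$. The scores are described by the next lemma, proved in Appendix~\ref{app:scores}.

\begin{lemma}\label{lem:scores}
Fix $J$, and let $n$ be large.
\begin{enumerate}
\item[(a)] In Setting I, for every $(t,u)$, the score of $\mu_f$ can be computed within $2^{-d}$ from at most $2^{n/8}$ values of $f$.
\item[(b)] In Setting II, there are functions $\hat s_t$, computable with one evaluation of $f$ and $2^{O(b)}$ times polynomially many other operations, such that
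\[
\sup_{t>0}\|\hat s_t-\nabla\log p_t\|_{L^2(p_t)}^2=O(d^42^{-22b}).
\]
\end{enumerate}
\end{lemma}

\begin{prop}[Transport inverts $f$]\label{prop:invert}
In either setting, for every $\alpha\in(0,1/4]$ there are $J$ and $\delta>0$ such that the following holds for large $n$. Let $f$ be at most $2^{\delta n}$-to-one.
\begin{enumerate}
\item[(a)] One call to a $\delta$-optimal map from $\gamma$ to $\mu_f$, with no other access to $f$, suffices to find a preimage of $f(w)$, for uniform $w$, with probability at least $2^{-\alpha n-1}$.
\item[(b)] If $g:\{0,1\}^n\to\{0,1\}^n$ takes at most $2^{n/2}$ values, then $W_2(\gamma,\mu_g)\ge W_2(\gamma,\mu_f)+3\delta\sqrt d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal E$ be the set of pairs $(e',e'')\in(\Z/q\Z)^m\times\F_2^{2n}$ in which each vector has at most $\theta n$ nonzero entries. Fix $\theta>0$ so small that $|\mathcal E|\le2^{\alpha n}$.

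Let $R$ be the coordinatewise nondecreasing map that sends each marginal of $\gamma$ to the corresponding marginal of $\mu_f$. Neither $R$ nor $V_0\coloneqq\E_\gamma\|X-R(X)\|^2$ depends on $f$. Every coupling $(X,Y)$ of $\gamma$ and $\mu_f$ satisfies
\begin{equation}\label{eq:deficit}
\E\|X-Y\|^2=V_0+2\sum_{i=1}^d\Delta_i,
\qquad
\Delta_i\coloneqq\E\bigl[X_i(R(X)_i-Y_i)\bigr]\ge0 .
\end{equation}
The inequality is the optimality of monotone maps on the line.

\medskip\noindent\emph{Step 1: cheap couplings nearly determine $Y''$.}
We claim that there is $c_1>0$, depending only on $\theta$, such that for any function $f$ and any coupling,
\begin{equation}\label{eq:rigid}
\E\|X-Y\|^2\le V_0+4c_1n
\quad\Longrightarrow\quad
\PP\bigl(\#\{i:Y''_i\ne R(X)''_i\}\le\theta n\bigr)\ge\tfrac34 .
\end{equation}
Let $R_\lambda$ be the nondecreasing map from $N(0,1)$ to $\lambda$, and let $\mathcal D$ be its discrete set of jumps. For $y\in\frac12+\Z$, pick $x_y$ with $R_\lambda(x_y)=y$ and put
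\[
\Psi(x,y)\coloneqq\int_{x_y}^x(R_\lambda(z)-y)\dd z\ge0 .
\]
The function $\Psi(x,y)+xy$ is a function of $x$ plus a function of $y$, and $\Psi$ vanishes when $y=R_\lambda(x)$. Hence $\E\Psi(X_i,Y_i)=\Delta_i$ for each of the last $2n$ coordinates. If $y\ne R_\lambda(x)$, then $\Psi(x,y)\ge\dist(x,\mathcal D)$. So, for every $\tau>0$,
\[
\PP\bigl(Y_i\ne R_\lambda(X_i)\bigr)\le\PP\bigl(\dist(X_i,\mathcal D)\le\tau\bigr)+\Delta_i/\tau .
\]
Choose $\tau$ so that the first term is at most $\theta/16$, and let $c_1=\tau\theta/16$. Under the hypothesis of \eqref{eq:rigid}, $\sum_i\Delta_i\le2c_1n$, so the expected number of disagreements is at most $\theta n/4$. Markov's inequality proves the claim.

\medskip\noindent\emph{Step 2: a cheap coupling exists.}
We show that, for $J$ large and $\delta$ small,
\begin{equation}\label{eq:cheap}
W_2^2(\gamma,\mu_f)\le V_0+c_1n .
\end{equation}
Under $\mu_f$, the vector $P=\pty(Y'')$ has density at most $2^{\delta n}$ with respect to the uniform law on $\F_2^{2n}$. By the inequality of \citet{Mar86}, a law on $\F_2^{2n}$ can be coupled with the uniform law at expected Hamming distance at most $\sqrt{n\KL}$. So we can couple $(w,P)$ with a uniform vector $P^0$ such that $P$ and $P^0$ differ in at most $n\sqrt\delta$ places on average.

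Given $(w,P,P^0)$, draw $X\sim\gamma$ conditioned on $\pty(R(X)'')=P^0$. Unconditionally, $X\sim\gamma$. Set $Y_i''=R(X)_i''$ if $P_i=P^0_i$, and $Y_i''=-R(X)_i''$ otherwise. Write $R(X)'=h(k+qj)$ with $k\in\{0,\dots,q-1\}^m$, and set $Y'=h(\enc(w)+qj)$. Since $X'$ is independent of $(w,Y'')$, we have $Y\sim\mu_f$.

By Cauchy--Schwarz, the last $2n$ terms $\Delta_i$ sum to $O(\delta^{1/4}n)$. For $i\le m$, the variables $k_i$ and $j_i$ are independent, and $X_i$ is centered and independent of $w$. Thus
\[
\Delta_i=h\,\E[X_ik_i]=h\,\E\bigl[(X_i-\E[X_i|j_i])\,k_i\bigr]\le hq\,\E\bigl|X_i-\E[X_i|j_i]\bigr| .
\]
The index $j_i$ locates $X_i$ among $J$ intervals of equal Gaussian mass, so the right side tends to $0$ as $J\to\infty$. With \eqref{eq:deficit}, this proves \eqref{eq:cheap}.

Having fixed $J$, we have $W_2(\gamma,\mu_f)=O(\sqrt n)$. We decrease $\delta$ until also
\begin{equation}\label{eq:delta}
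\bigl(W_2(\gamma,\mu_f)+3\delta\sqrt d\bigr)^2\le V_0+4c_1n
\qquad\text{and}\qquad
4\delta^2d/h^2\le\theta n/4 .
\end{equation}

\medskip\noindent\emph{Step 3: proof of (a).}
Let $S$ be $\delta$-optimal, take $Y$ as in \eqref{eq:glue}, and let $\hat k\in\Z^m$ be the rounding of $S(X)'/h$. By \eqref{eq:delta}, $\hat k$ and $Y'/h$ differ in at most $\theta n/4$ places on average, and \eqref{eq:rigid} applies to $(X,Y)$. With probability at least $1/2$, therefore,
\begin{equation}\label{eq:error}
\bigl(Y'/h-\hat k\bmod q,\ \ \pty(Y'')-\pty(R(X)'')\bigr)\in\mathcal E .
\end{equation}
Given $z\in\{0,1\}^n$, consider the following procedure.
\begin{enumerate}
\item Draw $(e',e'')$ uniformly from $\mathcal E$, and $P$ uniformly from $\{P:HP=z\}$.
\item Draw $X\sim\gamma$ conditioned on $\pty(R(X)'')=P-e''$.
\item Compute $\hat k$ from $S(X)$, and output $\enc^{-1}(\hat k+e'\bmod q)$ if it is defined.
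\end{enumerate}
Suppose first that $z$ is uniform. Then $P$ is uniform, so $X$ has law $\gamma$ and is independent of $(e',e'')$. We may thus construct $Y$ so that $(X,S(X),Y)$ is independent of $(e',e'')$. With probability at least $1/(2|\mathcal E|)$, the guess $(e',e'')$ equals the pair in \eqref{eq:error}. In that case the output is the word $w$ encoded by $Y'$, and
\[
f(w)=H\pty(Y'')=HP=z .
\]
Finally, replace the uniform $z$ by the image under $f$ of a uniform word. Every point in the range of $f$ then has mass at least $2^{-n}$, so the success probability does not decrease.

\medskip\noindent\emph{Step 4: proof of (b).}
If (b) fails, then by \eqref{eq:delta} we can apply \eqref{eq:rigid} to an optimal coupling of $\gamma$ and $\mu_g$. The uniform vector $H\pty(R(X)'')\in\F_2^n$ then lies, with probability at least $3/4$, in a fixed set of size at most $2^{n/2}|\mathcal E|\le2^{3n/4}$. This is impossible for large $n$.
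\end{proof}

\subsection{Proofs of Theorems~\ref{thm:query} and~\ref{thm:circuit}}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Use Setting I with $\alpha=1/4$, so that $d=65n/32$ and $d/33\le n/16$. By Lemma~\ref{lem:scores}(a), an algorithm that makes at most $2^{d/33}$ calls can be run on $\mu_f$ using at most $N\coloneqq2^{3n/16}$ values of $f$.

For (i), let $f$ be a uniformly random permutation. A procedure that reads $N$ of its values inverts it with probability at most $(N+1)2^{-n}$. This contradicts Proposition~\ref{prop:invert}(a).

For (ii), let $g=f_2\circ\varphi\circ f_1$, where $f_1,f_2$ are independent random permutations and $\varphi$ sets half of the bits to zero. On $N$ distinct adaptive queries, the values of $\varphi\circ f_1$ are distinct except with probability at most $N^22^{-n/2}=2^{-n/8}$. As long as they are distinct, the answers of $g$ have the same law as those of a random permutation $f$. So the algorithm distinguishes $f$ from $g$ with advantage at most $2^{-n/8}$. On the other hand, Proposition~\ref{prop:invert}(b) holds for every permutation $f$ and every such $g$. Comparing the estimate of $W_2$ with a fixed threshold would thus give advantage at least $1/3$.
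\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Use Setting II with $f=f_n$ and $\alpha=\min\{a/2,1/4\}$, so that $d=4n$. Let $n$ be a large power of two, and let $b$ be the least power of two exceeding $\ell\log_2d$. The constants $J$ and $\delta$ in Proposition~\ref{prop:invert} do not depend on $b$. Lemma~\ref{lem:scores}(b) gives (i).

For (ii), let $S$ be a $\delta$-optimal circuit of size $N$. All randomness of the procedure in Step 3 can be drawn before $z$ is known. It consists of $(e',e'')$, an element of $\ker H$, the vector $X'$, two candidate values for each $X_i''$ (one for each parity), and the random bits of $S$. Fix the best outcome of this randomness, and keep only the digits that $S$ reads. We obtain a circuit of size polynomial in $N$ and $n$ that inverts $f_n$ with probability at least $2^{-an/2-1}\ge2^{-an}$. By (OW), $N\ge2^{cd}$.
\end{proof}

\section{Conclusion}

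The two standard sufficient conditions for efficient sampling do not suffice for efficient optimal transport. Under smoothness and a log-Sobolev inequality, it is NP-hard to improve on a trivial estimate of $W_2$ by more than a constant factor. With an essentially exact diffusion model, a nearly optimal map from the Gaussian still requires exponentially many queries. Both conclusions persist under a small, dimension-independent amount of entropic regularization.

The main case left open is that of two arbitrary log-concave marginals at inverse polynomial accuracy. Our construction does not reach it: the measure \eqref{eq:nu} is log-concave only when $\eta L^2\lesssim1$, whereas the reduction takes $L$ of order $\kappa/\eta^2$.

\appendix

\section{Proof of the score estimates}\label{app:scores}

We prove Lemma~\ref{lem:scores}. Implicit constants may depend on $q$ and $J$.

\paragraph{One coordinate.}
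Observe $y\sim\lambda$ through Gaussian noise of variance $t$, with result $u$. The posterior has weights $e^{-(y-c)^2/(2v)}$, where $1/v=1/100+1/t$ and $c=vu/t$. Let $\beta(u)$ be the posterior mean of $(-1)^{\pty(y)}$. By Poisson summation,
\[
\beta(u)=\frac{\sum_{k\in\frac12+\Z}e^{-2\pi^2vk^2}\cos(2\pi k(c-\frac12))}{\sum_{k\in\Z}e^{-2\pi^2vk^2}\cos(2\pi k(c-\frac12))}.
\]
If $t\ge100$, then $v\ge50$ and $v/t\le1$, so
\begin{equation}\label{eq:beta}
|\beta(u)|\le2^{-60}\quad\text{and}\quad|\beta'(u)|\le2^{-60}\qquad\text{for all }u.
\end{equation}

For $t\le100$ we need two other facts. First, the posterior masses of the two parities differ by a factor at most $e^{1/t}$. Indeed, they are proportional to two values of the $2$-periodic function $\Theta(x)=\sum_{k\in2\Z}e^{-(k-x)^2/(2v)}$. Poisson summation gives $\Theta(x)\le\Theta(0)$, and pairing $k$ with $-k$ gives $\Theta(x)\ge e^{-x^2/(2v)}\Theta(0)$. We may take $|x|\le1$, and $1/(2v)\le1/t$.

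Second, the posterior mean given either parity is $c+O(1)$. Each parity class has a point within distance $1$ of $c$. Relative to that point, a point at distance $x\ge1$ from $c$ has weight at most $e^{-(x^2-1)/200}$.

\paragraph{The full posterior.}
Let $\bar p_t$ be the noised density of $\law(Y')\otimes\lambda^{\otimes2n}$, which does not depend on $f$. Under the posterior for the prior $\lambda^{\otimes2n}$, define
\[
r(u'',z)\coloneqq2^n\,\PP\bigl(H\pty(y'')=z\,\big|\,u''\bigr).
\]
Then
\begin{equation}\label{eq:factor}
p_t(u)=\bar p_t(u)\;\E\bigl[r(u'',f(w))\,\big|\,U'=u'\bigr].
\end{equation}
For $t\le100$, the two facts above imply
\begin{equation}\label{eq:ratio}
r(u'',z)\le e^{2n/t}\,r(u'',\tilde z)\qquad\text{for all }z,\tilde z ,
\end{equation}
and they show that, for fixed $u$, the vectors $\E[Y|U=u,Y'=y']$ lie in a set of diameter $O(\sqrt d)$.

\paragraph{Large noise, both settings.}
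Let $t\ge100$. By Fourier inversion on $\F_2^b$, the function $r$ is a product of $n/b$ factors, one for each block of $H$. In the coordinates of its block, each factor is
\[
\sum_{\xi\in\F_2^b}(-1)^{\langle\xi,z\rangle}\prod_{i:(G^\top\xi)_i=1}\beta(u''_i).
\]
For $\xi\ne0$ the product has more than $b/5$ terms. By \eqref{eq:beta}, each factor is within $2^b2^{-12b}=2^{-11b}$ of $1$, and its partial derivatives are at most $2^{-11b}$ in size. Since $2^b\ge n$, both $|r-1|$ and $\|\nabla_{u''}r\|$ are $O(n2^{-11b})$.

The gradient in $u'$ of the conditional expectation in \eqref{eq:factor} is $\Cov(r,Y'|U'=u')/t$, and $\|Y'\|=O(\sqrt d)$. Therefore
\begin{equation}\label{eq:large}
\|\nabla\log p_t(u)-\nabla\log\bar p_t(u)\|=O(d^22^{-11b})\qquad\text{for all }u .
\end{equation}
We answer with $\nabla\log\bar p_t(u)$, which requires no value of $f$. In Setting I the error is less than $2^{-d}$. In Setting II, $\law(Y')$ is a product of measures with $2^{O(b)}$ atoms each, so the answer can be computed in the stated time.

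\paragraph{Small noise, Setting I.}
Let $t\le100$. Here $Y'/h$ is uniform on $\{0,\dots,qJ-1\}^m$. The posterior weight of a point $k$ of this box is proportional to
\[
e^{-\|u'-hk\|^2/(2t)}\;r\bigl(u'',f(\enc^{-1}(k\bmod q))\bigr).
\]
Let $k^0$ be a point of the box nearest to $u'/h$, and put $N(k)\coloneqq\sum_i|k_i-k^0_i|\,(|k_i-k^0_i|-1)$. If $k_i>k_i^0$, then $u'_i/h\le k^0_i+\frac12$, and symmetrically if $k_i<k^0_i$. It follows that
\[
\|u'-hk\|^2-\|u'-hk^0\|^2\ge h^2N(k).
\]
Moreover, $\sum_{k\in\Z^m}e^{-N(k)}=(3+2e^{-2}+2e^{-6}+\cdots)^m\le4^m$. So the set $\mathcal L$ of points of the box with $N(k)\le m$ has at most $(4e)^m\le2^{4m}=2^{n/8}$ elements. By \eqref{eq:ratio} and comparison with the weight of $k^0$, the posterior mass outside $\mathcal L$ is at most
\[
e^{2n/t}\,e^{-(h^2/(2t)-1)m}\,4^m\le e^{-79000\,m/t},
\]
where we used $n=32m$, $h=400$ and $t\le100$.

We answer by evaluating \eqref{eq:tweedie} with the posterior conditioned on $Y'/h\in\mathcal L$. This uses at most $|\mathcal L|$ values of $f$. The error is
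\[
O\bigl(\sqrt d\,t^{-1}e^{-79000\,m/t}\bigr)=O\bigl(\sqrt d\,e^{-790m}\bigr),
\]
which is less than $2^{-d}=2^{-65m}$ for large $m$. This proves (a).

\paragraph{Small noise, Setting II.}
Let $t\le100$. Round $u'/h$, reduce modulo $2$, and decode each block to a nearest word in the range of $G^\top$. This gives an estimate $\hat w(u)$ of $w$. Rounding errors are independent, each with probability at most $2e^{-h^2/(8t)}$. A block is decoded correctly unless it has more than $b/10$ errors. Hence
\[
\PP(\hat w(U)\ne w)\le n\,2^{2b}\bigl(2e^{-20000/t}\bigr)^{b/10}\le n\,e^{-1700\,b/t}.
\]
Define $\hat s_t(u)\coloneqq(\E[Y|U=u,w=\hat w(u)]-u)/t$. Given $w$, the posterior factors over the coordinates of $Y'$ and the blocks of $Y''$. Each such block is a mixture of $2^b$ product measures, so $\hat s_t$ can be computed in the stated time from $f(\hat w(u))$.

By the diameter bound after \eqref{eq:ratio}, the error at $u$ is $O(\sqrt d/t)\,\PP(\hat w(U)\ne w|U=u)$. Consequently,
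\[
\|\hat s_t-\nabla\log p_t\|_{L^2(p_t)}^2=O\bigl(d^2t^{-2}e^{-1700\,b/t}\bigr)=O(d^2e^{-17b}).
\]
Together with \eqref{eq:large}, this proves (b).\qed

\section{Proof for discrete Gaussians}\label{app:lattice}

We prove Theorem~\ref{thm:lattice}, and we may assume that $d$ is large. Write $\|x\|_\Lambda^2=\langle x,\Lambda x\rangle$. Let $\vartheta_\Lambda(c)$ be the sum over $\Z^d$ of the density of $N(c,\Lambda)$. Poisson summation gives
\[
\vartheta_\Lambda(c)=\sum_{\xi\in\Z^d}e^{-2\pi^2\|\xi\|_\Lambda^2}\cos(2\pi\langle\xi,c\rangle).
\]
Suppose that $\|\xi\|_\Lambda^2\ge d/2$ for all nonzero $\xi\in\Z^d$. By packing, at most $(2j+1)^d$ integer vectors satisfy $\|\xi\|_\Lambda^2\le j^2d/2$. Hence
\begin{equation}\label{eq:theta}
|\vartheta_\Lambda-1|\le\sum_{j\ge1}(2j+3)^de^{-\pi^2j^2d}\le e^{-d}.
\end{equation}
If $\Lambda\succeq\frac d2I$, the series also shows that $\nabla\vartheta_\Lambda$ and $\nabla^2\vartheta_\Lambda$ are $O(e^{-d})$. Finally, completing the square shows that for any $\Gamma\succ0$,
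\begin{equation}\label{eq:conv}
\frac{\mathrm d\bigl(D_\Sigma*N(0,\Gamma)\bigr)}{\mathrm dN(0,\Sigma+\Gamma)}(u)=\frac{\vartheta_\Lambda(\Lambda\Gamma^{-1}u)}{\vartheta_\Sigma(0)},
\qquad\Lambda=(\Sigma^{-1}+\Gamma^{-1})^{-1}.
\end{equation}

\paragraph{Proof of (i).}
Take $\Gamma=tI$ in \eqref{eq:conv}. If $t\ge d$, then $\frac d2I\preceq\Lambda\preceq tI$, so the score equals $-(\Sigma+tI)^{-1}u+O(e^{-d})$.

If $t\le d$, the posterior of $Y$ has weights $e^{-\|y-c\|^2/(2t)}\,e^{-\|y-c\|_{\Sigma^{-1}}^2/2}$, with $c=\Lambda u/t$. The first factor defines a product measure, under which $\E\|y-c\|^2=O(d^2)$. Propose from this measure, and accept with probability equal to the second factor. Since $\Sigma\succeq d^3I$, a proposal is accepted with probability $1-O(1/d)$. Averaging polynomially many posterior samples in \eqref{eq:tweedie} gives the score.

\paragraph{Proof of (ii).}
Given an instance $\Gamma$ of (SVP$_k$), set
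\[
\omega\coloneqq d^{-k-2},\qquad M\coloneqq\Gamma/\omega,\qquad\Sigma\coloneqq M^2-\Gamma .
\]
Then $M\succeq d^2I$, $\Sigma\succeq\Gamma$ and $d^3I\preceq\Sigma\preceq d^{4k+4}I$. We have
\[
\omega\|y-Mx\|_{\Gamma^{-1}}^2=\|y\|_{M^{-1}}^2-2\langle x,y\rangle+\|x\|_M^2 ,
\]
and therefore
\begin{equation}\label{eq:reduce}
W_2^2(\gamma,D_\Sigma)=a+\omega F,
\qquad
F\coloneqq\min_{X\sim\gamma,\,Y\sim D_\Sigma}\E\|Y-MX\|_{\Gamma^{-1}}^2 ,
\end{equation}
where $a=d-\tr M+\E\langle Y,(I-M^{-1})Y\rangle$. Up to a constant, the log-Laplace transform of $D_\Sigma$ is $x\mapsto\frac12\|x\|_\Sigma^2+\log\vartheta_\Sigma(\Sigma x)$. So $\E[YY^\top]$ is exponentially close to $\Sigma$, and both $a$ and $M_2(D_\Sigma)$ can be computed with exponentially small error.

Suppose that $\|\xi\|_\Gamma^2\ge d$ for all nonzero $\xi\in\Z^d$. Let $U$ be $Y\sim D_\Sigma$ plus independent $N(0,\Gamma)$ noise. In \eqref{eq:conv} we have $\Lambda\succeq\Gamma/2$, so \eqref{eq:theta} gives $\KL(\law(M^{-1}U)\|\gamma)\le3e^{-d}$. By Talagrand's inequality $W_2^2(\cdot,\gamma)\le2\KL(\cdot\|\gamma)$, the vector $M^{-1}U$ is exponentially close in $L^2$ to some $X\sim\gamma$. Since $\E\|Y-U\|_{\Gamma^{-1}}^2=d$, we obtain $F\le2d$.

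Suppose instead that $\|\xi\|_\Gamma^2\le1/(100d)$ for some nonzero $\xi\in\Z^d$. Since $\langle\xi,Y\rangle$ is an integer, Cauchy--Schwarz gives
\[
\|Y-MX\|_{\Gamma^{-1}}^2\ge100d\,\dist(\langle M\xi,X\rangle,\Z)^2\ge100d\,\frac{1-\cos(2\pi\langle M\xi,X\rangle)}{2\pi^2}.
\]
The cosine has mean $e^{-2\pi^2\|M\xi\|^2}\le e^{-2\pi^2}$, so $F\ge5d$.

By \eqref{eq:reduce}, the two cases differ by at least $3\omega d$ in $W_2^2-a$. As $W_2$ is polynomially bounded, an estimate of $W_2$ within $d^{-C}$ separates them when $C$ is large.

Lastly, let $S$ be $d^{-C}$-optimal. By \eqref{eq:glue}, the number $d+M_2(D_\Sigma)-2\E\langle X,S(X)\rangle$ is within $\omega d/2$ of $W_2^2$ when $C$ is large. Discarding the event $\|X\|>2\sqrt d$ changes the expectation by an exponentially small amount, and it leaves a random variable of polynomially bounded variance. Its mean can be estimated from polynomially many calls to $S$.\qed

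\begin{remark}\label{rmk:lwe}
We recall the standard reduction from learning with errors. Let $4$ divide $d$, and let $q\in[100d^4,200d^4]$ be prime. One is given a uniform matrix $A\in\F_q^{d\times(d/4-1)}$ and a vector $y$. Either $y$ is uniform, or $y=As+e$ with uniform $s$ and rounded Gaussian noise $e$ of standard deviation $\sqrt d/2$ per coordinate. \citet{Reg09} shows that distinguishing the two cases is as hard as approximating worst-case lattice problems within polynomial factors, under quantum reductions.

Consider the lattice generated by $q\Z^d$, the columns of $A$ and $y$. In the second case it contains $e$, and $0<\|e\|\le d$ with high probability. In the first case, it has a nonzero vector shorter than $\sqrt q$ with probability at most $(3\sqrt q)^dq^{-3d/4}=o(1)$. Gaussian elimination modulo $q$ gives a basis with entries at most $q$ in size, whose inverse has entries at most $1$ in size. Its Gram matrix, multiplied by $d/q$, is thus with high probability an instance of (SVP$_k$), for an absolute constant $k$.
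\end{remark}

\end{document}
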